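\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\rev}{\mathcal{R}}
\newcommand{\nash}{\mathcal{N}}
\newcommand{\prob}{\mathbb{P}}

\title{Pricing Public Goods without Auction Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers a public good to $n$ agents whose values are drawn
independently from one regular distribution. Feldman, Kempe, Lucier and
Paes Leme found an explicit uniform price whose worst equilibrium earns
a constant fraction of what any price vector earns at its best
equilibrium. Their proof, like the later analysis of Eden, Ezra and
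Feldman, passes through the optimal auction for a private good.

We give a short direct proof for the same price and the same benchmark.
Each agent's expected payment is charged either to the event that she is
the only buyer or to the event that nobody buys. The rest is one chord
of the revenue curve and one union bound. The same reasoning proves the
companion theorem for $d$-regular networks, without the prophet
inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

When one purchase serves a whole group, every member of the group would
like somebody else to make it. A seller of shared equipment therefore
cannot read her demand off the distribution of values. Her prices set up
a game among the customers, and this game may have many equilibria, with
different revenues.

Feldman, Kempe, Lucier and Paes Leme~\cite{FKLP} asked whether a single
price can do well whichever equilibrium is played. Their main theorem
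says that it can. For $n$ agents with a common regular distribution $F$,
every equilibrium at the price
\[
p=F^{-1}(1-1/n)\cdot(1-1/n)^{n-1}
\]
earns a constant fraction of the revenue available to a seller who may
both discriminate among the agents and select the equilibrium. The
statement mentions no auction, but its proof rests on the theory of
optimal auctions. The purpose of this paper is to prove it directly.

\subsection{Our Contribution}

\paragraph{Globally public goods}
Let $T=F^{-1}(1-1/n)$. In equilibrium, an agent buys when her value
exceeds a threshold. If her threshold is at most $T$, her expected
payment is at most $T$ times the probability that she alone buys. If it
is above $T$, regularity bounds her expected payment by $T/(n-1)$ times
the probability that nobody buys. These $n+1$ events are disjoint, so no
equilibrium of any price vector earns more than $nT/(n-1)$.

This charging argument is the new step. It replaces both the reduction
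to a single-item auction and the subsequent estimate of that auction's
revenue. It needs no auxiliary mechanism, payment identity, reserve
price or relaxation. A union bound shows that the price $p$ always earns
a constant fraction of $T$, and the theorem follows. The guarantee is at
least $1/8$, which is the constant obtained in~\cite{FKLP}, and it tends
to $(e-1)/e^2>0.23$ as $n$ grows.

\paragraph{Locally public goods}
A second theorem of~\cite{FKLP} treats goods that are shared only with
neighbors in a $d$-regular graph, and compares the worst equilibria of
uniform prices. The same two cases prove it, with constant $3/64$ in
place of the $(1-1/e)/32$ given by the original argument.

\subsection*{Related Work}

The model, both theorems and both prices are due to~\cite{FKLP}. For
globally public goods, the proof there has three stages. Equilibrium
revenue is bounded by the revenue of a sequential sale of one private
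item, and hence by that of Myerson's auction~\cite{Myerson}. Myerson's
revenue is then compared with a symmetric equilibrium, through a
virtual-value analysis adapted from Chawla, Hartline and
Kleinberg~\cite{CHK}. Last, the symmetric equilibrium is compared with
all others. The proof for $d$-regular graphs also invokes the prophet
inequality. We start from the same expression for an agent's payment,
Equation~\eqref{eq:payment} below. The passage to a sequential sale
discards some of the factors in that expression; we keep them all.

The closest later work is by Eden, Ezra and Feldman~\cite{EEF}, who allow
non-identical distributions and more general externalities. They too
bound revenue by that of the optimal single-item auction. They bound the
latter by its ex ante relaxation, and discount the prices that solve the
relaxation. For identical regular distributions, halving the ex ante
price guarantees a fraction $1/4$. This is a better constant, for a
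different price. Appendix~\ref{app:irregular} shows that the charging
argument also gives $1/4$ when the price may be changed, even without
regularity.

Two of our ingredients are borrowed. The lower bounds on sales
(Lemmas~\ref{lem:sales} and~\ref{lem:local-lower}) are condensed versions
of union-bound arguments in~\cite{FKLP}; viewing the price as a discount
on a target threshold follows~\cite{EEF}. The chord inequality
(Lemma~\ref{lem:chord}) is standard, and is one of the steps
in~\cite{FKLP}. It is an instance of the inscribed triangle property of
Hartline and Roughgarden~\cite{HR}, which Feng and Jin~\cite{FJ} study
under the name quasi-regularity.

\section{Models and Preliminaries}\label{sec:model}

There are $n$ agents, placed at the vertices of an undirected graph $G$;
the set $N(i)$ of neighbors of $i$ excludes $i$ herself. The private
values $v_i\ge0$ are independent, with a common atomless distribution
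function $F$. We write $F^{-1}(u)=\min\{x\ge0 : F(x)=u\}$, which is
positive for $0<u<1$. The seller posts nonnegative prices
$\vc p=(p_1,\dots,p_n)$, and the agents decide simultaneously whether to
buy. Agent $i$ receives $v_i$ if she or a neighbor buys, and pays $p_i$
if she buys.

\subsection{Equilibria and Payments}

Fix a Bayes--Nash equilibrium. Let $S$ be the random set of buyers, and
put
\[
q_i=\prob[i\in S],\qquad
y_i=\prob[S\cap N(i)=\emptyset]=\prod_{j\in N(i)}(1-q_j).
\]
We identify the equilibrium with $\vc q=(q_1,\dots,q_n)$, write
$\nash_{\vc p}$ for the set of equilibria at prices $\vc p$, and write
$\rev(\vc p,\vc q)=\sum_i p_iq_i$ for the revenue.

Buying gives agent $i$ utility $v_i-p_i$, and abstaining gives her
$v_i(1-y_i)$. So she buys if $v_iy_i>p_i$ and abstains if $v_iy_i<p_i$.
Call her \emph{paying} if $p_iq_i>0$. A paying agent must have $y_i>0$,
so she uses the finite threshold $T_i=p_i/y_i$, and
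\begin{equation}\label{eq:payment}
q_i=1-F(T_i),\qquad p_iq_i=T_i\,q_i\,y_i .
\end{equation}

\subsection{Regularity and the Chord Inequality}

A distribution with positive density $f$ on an interval is
\emph{regular} if $x-(1-F(x))/f(x)$ is nondecreasing there. This
expression is the derivative of the \emph{revenue curve}
$R(q)=q\,F^{-1}(1-q)$ at $q=1-F(x)$, so regularity says that $R$ is
concave on $(0,1]$. We use it only through the next lemma.

\begin{lemma}\label{lem:chord}
Let $F$ be regular, $k\ge2$, and $T=F^{-1}(1-1/k)$. For every $x>T$,
\[
x\,(1-F(x))\le\frac{T}{k-1}\,F(x).
\]
\end{lemma}

\begin{proof}
Let $q=1-F(x)\le1/k$; we may assume $q>0$. The concave curve $R$ lies
above its chord from $(q,xq)$ to $(1,0)$. At the point $1/k$, this reads
$\frac Tk\ge xq\cdot\frac{1-1/k}{1-q}$, which is the claim.
\end{proof}

\section{Pricing Globally Public Goods}\label{sec:global}

Throughout this section, $G$ is the complete graph on $n\ge2$
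vertices.\footnote{The conditions $n\ge2$ here and $d\ge2$ in
Section~\ref{sec:local} are implicit in~\cite{FKLP}. For $n=1$ or $d=1$
and values uniform on $[0,1]$, the prescribed price is zero.}
Here is the main theorem of~\cite{FKLP}, with an explicit constant.

\begin{theorem}\label{thm:global}
Let $F$ be regular, and set $T=F^{-1}(1-1/n)$, $c=(1-1/n)^{n-1}$ and
$p=cT$. For every $\vc q\in\nash_{p\cdot\vc1}$, every price vector
$\vc p'$, and every $\vc q'\in\nash_{\vc p'}$,
\[
\rev(p\cdot\vc1,\vc q)
\;\ge\;c(1-c)\Bigl(1-\frac1n\Bigr)\rev(\vc p',\vc q')
\;\ge\;\frac18\,\rev(\vc p',\vc q').
\]
\end{theorem}

We compare both revenues with $T$. Proposition~\ref{prop:upper} bounds
the benchmark from above, and Lemma~\ref{lem:sales} bounds the sales at a
discounted price from below.

\begin{proposition}\label{prop:upper}
With $F$ and $T$ as in Theorem~\ref{thm:global}, every equilibrium of
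every price vector has revenue at most $\frac{n}{n-1}\,T$.
\end{proposition}

\begin{proof}
Let $i$ be a paying agent. By~\eqref{eq:payment}, and by
Lemma~\ref{lem:chord} in the second case,
\[
p_iq_i=T_iq_iy_i\le
\begin{cases}
T\,q_iy_i=T\cdot\prob[S=\{i\}] & \text{if } T_i\le T,\\[4pt]
\frac{T}{n-1}\,(1-q_i)y_i=\frac{T}{n-1}\cdot\prob[S=\emptyset]
 & \text{if } T_i>T.
\end{cases}
\]
Summing over the paying agents gives
\[
\sum_i p_iq_i
\le T\cdot\prob[\,|S|=1\,]+\frac{nT}{n-1}\cdot\prob[\,|S|=0\,]
\le\frac{nT}{n-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sales}
Let $x>0$ and $0<c<1$. For any atomless $F$, every equilibrium at the
uniform price $cx$ satisfies $\sum_iq_i\ge\min\{1-c,\;n(1-F(x))\}$.
\end{lemma}

\begin{proof}
If $\sum_iq_i<1-c$, the union bound gives $y_i>c$ for all $i$. Then every
agent with $v_i\ge x$ has $v_iy_i>cx$ and buys, so
$\sum_iq_i\ge n(1-F(x))$.
\end{proof}

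\begin{proof}[Proof of Theorem~\ref{thm:global}]
Since $n(1-F(T))=1$, Lemma~\ref{lem:sales} gives
$\rev(p\cdot\vc1,\vc q)\ge c(1-c)T$, and Proposition~\ref{prop:upper}
gives $T\ge(1-1/n)\,\rev(\vc p',\vc q')$. Finally, for $n\ge2$ we have
$1-c\ge\frac12$ and $c(1-1/n)=(1-1/n)^n\ge\frac14$.
\end{proof}

\section{Pricing Locally Public Goods}\label{sec:local}

Now let $G$ be $d$-regular, with $d\ge2$. As in~\cite{FKLP}, the
benchmark in this setting is the worst equilibrium of the best uniform
price.

\begin{theorem}\label{thm:local}
Let $F$ be regular, and set $T=F^{-1}(1-1/d)$, $c=(1-1/d)^d$ and $p=cT$.
For every $\vc q\in\nash_{p\cdot\vc1}$ and every price $p'>0$,
\[
\rev(p\cdot\vc1,\vc q)\;\ge\;\frac3{64}\,
\inf_{\vc q'\in\nash_{p'\cdot\vc1}}\rev(p'\cdot\vc1,\vc q').
\]
\end{theorem}

We keep this notation for the rest of the section, and again prove the
upper bound first.

\begin{lemma}\label{lem:local-upper}
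Every uniform price $p'>0$ has an equilibrium with revenue at most
$nT/(d-1)$.
\end{lemma}

\begin{proof}
By continuity, $xF(x)^d=p'$ for some $x>0$, and it is an equilibrium for
all agents to use the threshold $x$. With $q=1-F(x)$, each agent pays
$xq(1-q)^d$ in expectation. If $x\le T$, this is at most $T/(d+1)$,
because $(d+1)q(1-q)^d$ is the probability that exactly one of $d+1$
given agents buys. If $x>T$, it is at most $xq\le T/(d-1)$ by
Lemma~\ref{lem:chord}.
\end{proof}

\begin{lemma}\label{lem:local-lower}
Every equilibrium at the uniform price $p$ satisfies
$\sum_iq_i\ge(1-c)\,n/(2d)$.
\end{lemma}

\begin{proof}
If $\sum_{j\in N(i)}q_j<1-c$, then $y_i>c$, so agent $i$ buys whenever
$v_i\ge T$, and $q_i\ge1/d$. Hence every agent satisfies
$dq_i+\sum_{j\in N(i)}q_j\ge1-c$. The left-hand sides add up to
$2d\sum_iq_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:local-lower}, the revenue at $p$ is at least
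$c(1-c)\,nT/(2d)$. This is $c(1-c)\cdot\frac{d-1}{2d}$ times the bound of
Lemma~\ref{lem:local-upper}. As $\frac14\le c\le\frac12$ and $d\ge2$, the
factor is at least $\frac3{16}\cdot\frac14$.
\end{proof}

\section{Concluding Remarks}

\paragraph{Weaker assumptions}
The inequality of Lemma~\ref{lem:chord} holds whenever
$x(1-F(x))/F(x)$ is nonincreasing, which is the definition of
quasi-regularity in~\cite{FJ}. Theorems~\ref{thm:global}
and~\ref{thm:local} therefore hold for all atomless quasi-regular
distributions, with the same prices and constants.

\paragraph{The exact constant}
Appendix~\ref{app:example} shows that Proposition~\ref{prop:upper} is
tight for every $n$, and that the price of Theorem~\ref{thm:global}
cannot guarantee a fraction above $(1-1/n)^n$. Our guarantee is
$1-c\ge\frac12$ times this value. We have not determined where between
the two the true constant lies.

\appendix

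\section{A Tight Example}\label{app:example}

\begin{example}
Take the complete graph and $F(x)=x/(1+x)$. Then $R(q)=1-q$, so $F$ is
regular, and $T=n-1$. The common threshold $x$ is an equilibrium at the
uniform price $xF(x)^{n-1}$, and earns $nF(x)^n$. As $x\to\infty$, this
tends to $n=\frac n{n-1}T$, matching Proposition~\ref{prop:upper}. The
choice $x=T$ gives an equilibrium at the price of
Theorem~\ref{thm:global} that earns $n(1-1/n)^n$.
\end{example}

\section{Arbitrary Atomless Distributions}\label{app:irregular}

This appendix is not needed for the theorems above. It recovers the
factor $1/4$ that Eden, Ezra and Feldman~\cite{EEF} obtain for identical
regular distributions, without assuming regularity.

\begin{proposition}
On the complete graph, for every atomless $F$,
\[
\sup_{p>0}\;\inf_{\vc q\in\nash_{p\cdot\vc1}}\rev(p\cdot\vc1,\vc q)
\;\ge\;\frac14\,
\sup_{\vc p}\;\sup_{\vc q\in\nash_{\vc p}}\rev(\vc p,\vc q).
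\]
\end{proposition}

\begin{proof}
Let $m(x)=x\cdot\min\{1,n(1-F(x))\}$ and $M=\sup_{x>0}m(x)$. By
Lemma~\ref{lem:sales} with $c=\frac12$, every equilibrium at the price
$x/2$ earns at least $m(x)/4$. So the left-hand side is at least $M/4$,
and we may assume $M<\infty$.

Now take any equilibrium of any price vector. For a paying agent $i$,
the inequality $m(T_i)\le M$ gives
\[
T_iq_i\le M\max\Bigl\{q_i,\frac1n\Bigr\}
\le M\Bigl(q_i+\frac{1-q_i}{n}\Bigr).
\]
Multiplying by $y_i$, we obtain
$p_iq_i\le M\bigl(\prob[S=\{i\}]+\frac1n\prob[S=\emptyset]\bigr)$. The
revenue is therefore at most $M\cdot\prob[\,|S|\le1\,]\le M$.
\end{proof}

\end{document}
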